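# A short counting proof that `a*x<=t` is a distinguisher with probability 1/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorup proved that, for a random odd multiplier $a$ and a random threshold $t$, the keys $x$ with $ax \bmod 2^w\le t$ have non-zero total value with probability at least $1/8$, provided some key has non-zero value. We give a short counting proof. It rests on the identity $1+3+\dots+(2k-1)=k^2$ and the Cauchy–Schwarz inequality, and it has no tail estimates and no parameter to optimize. The same count works modulo every prime power.

## 1. The theorem and previous work

Write $[m]=\{0,\dots,m-1\}$. Residues "mod $m$" are taken in $[m]$.

**Theorem 1 (Thorup [4]).** *Let $m=2^w$ with $w\ge1$, let $R$ be a commutative monoid, and let $v:[m]\to R$ be not identically zero. Choose an odd $a\in[m]$ and a threshold $t\in[m]$ uniformly and independently. Then*
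$$
\Pr\Bigg[\sum_{x\,:\,ax \bmod m\,\le\, t} v(x)\ne0\Bigg]\ \ge\ \frac18 .
$$

A sampler with this property is called a *distinguisher with probability* $1/8$. Distinguishers were introduced by Vazirani [5]. Naor and Naor [3] constructed one with probability $1/8$ using 7-independent hashing. Thorup's sampler, inspired by the multiply-shift hashing of Dietzfelbinger et al. [1], needs only one multiplication and one comparison. It is used, for example, in the distributed spanning tree algorithms of King, Kutten and Thorup [2].

The simplest proof of Theorem 1 that we know of is the one in [4], which already includes simplifications due to Dietzfelbinger. That paper also proves the bound $1/8$ for prime moduli, and a slightly weaker bound for arbitrary 2-independent hashing.

**What is new.** The contribution is the self-contained proof in Section 2. It keeps two observations from [4]:

- The hashed keys cut the thresholds into gaps, and the sampled sum cannot vanish on two consecutive gaps.
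- For fixed $z\not\equiv0 \pmod m$, the residues $az\bmod m$ are spread evenly over the odd multiples of $\gcd(z,m)$. This also underlies [1].

Thorup goes on to estimate the expected distance from each key to its nearest neighbour. We instead collect the good gaps of all multipliers and group them by the pair of keys at their ends. A group of $k$ gaps has total length at least $k^2$, and Cauchy–Schwarz finishes the proof.

Section 3 compares the two proofs. Section 4 records some by-products, which are not needed for Theorem 1.

## 2. The proof

We use Cauchy–Schwarz in the form $k_1^2+\dots+k_r^2\ge (k_1+\dots+k_r)^2/r$.

**Lemma 2.** *If $z\not\equiv0\pmod m$ and $A\subseteq[m]$ is a set of odd numbers, then*
$$\sum_{a\in A}(az\bmod m)\ \ge\ |A|^2 .$$

*Proof.* Let $d=\gcd(z,m)$. Then $m/d$ is even and $z/d$ is odd, so each $az\bmod m$ is an odd multiple of $d$. Cut $[m]$ into $d$ intervals of length $m/d$, and let the $j$th contain $k_j$ elements of $A$. These elements give distinct residues, because $az\equiv a'z\pmod m$ forces $a\equiv a'\pmod{m/d}$. Their residues therefore add up to at least $d\,(1+3+\dots+(2k_j-1))=dk_j^2$. Finally, $d\sum_j k_j^2\ge|A|^2$ by Cauchy–Schwarz. ∎

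*Proof of Theorem 1.* Let $S=\{x:v(x)\ne0\}$ and $n=|S|$. The key $0$ is always sampled, so we may assume $S\ne\{0\}$.

Fix an odd $a$. Multiplication by $a$ permutes the residues, so we can list $S$ as $x_1,\dots,x_n$ with $h_i=ax_i\bmod m$ strictly increasing. Then $x_n\ne0$. Put $x_{n+1}=0$ and $h_{n+1}=m$. For $1\le i\le n$, call the interval $[h_i,h_{i+1})$ a *gap* with *label* $(x_i,x_{i+1})$. A gap with label $(x,y)$ contains exactly $a(y-x)\bmod m$ integers. The $n$ labels are distinct, and they lie in the set
$$
P=\{(x,y): x\in S,\ y\in S\cup\{0\},\ y\ne x\},
$$
which does not depend on $a$ and has at most $n^2$ elements.

For $t$ in the $i$th gap, the sampled sum is $s_i=v(x_1)+\dots+v(x_i)$. Call the gap *good* if $s_i\neq0$. The first gap is good, and if $s_{i-1}=0$ then $s_i=v(x_i)\ne0$. Hence at least $n/2$ gaps are good.

Now let $a$ vary. Let $A_{xy}$ be the set of multipliers that have a good gap with label $(x,y)$. There are $m/2$ multipliers, so $\sum_{(x,y)\in P}|A_{xy}|\ge nm/4$. By Lemma 2 and Cauchy–Schwarz, the number of pairs $(a,t)$ with non-zero sampled sum is
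$$
\sum_{(x,y)\in P}\ \sum_{a\in A_{xy}}\big(a(y-x)\bmod m\big)
\ \ge\ \sum_{(x,y)\in P}|A_{xy}|^2
\ \ge\ \frac{(nm/4)^2}{n^2}
\ =\ \frac{m^2}{16}.
$$
This is one eighth of all $m^2/2$ pairs. ∎

The proof uses no subtraction or cancellation in $R$, and it places no restriction on $w$ or $S$.

## 3. Comparison with the earlier proof

We use the numbering of the arXiv version of [4]. After introducing good gaps, that proof takes four steps.

1. It assigns to each key the length of its shorter adjacent gap, with a separate rule for the first key. It then bounds this length in terms of circular distances $|az|_{\bmod m}$ (Observation 4 and Lemma 5).
2. It writes the expected length as a sum of tail probabilities, truncates the sum at a parameter $k$, and applies a union bound to each term.
3. It proves
$$\sum_{\delta=1}^k\Pr\big[\,|az|_{\bmod m}<\delta\,\big]\le \frac4m\lfloor k/2\rfloor\lceil k/2\rceil$$
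by evaluating a double sum and maximizing a quadratic over the integers (Lemma 8).
4. It maximizes a second quadratic, choosing $k$ odd so that the saving in step 3 pays for the rounding of $k$ (Lemma 9).

In Section 2, Lemma 2 does the arithmetic work of step 3, and one application of Cauchy–Schwarz replaces steps 1, 2 and 4. This is possible because Lemma 2 holds for *every* set of multipliers. The set $A_{xy}$ depends in a complicated way on all the other keys and their values, but only its size matters. So we never estimate the probability that a key is far from all the others.

## 4. By-products

### Prime powers

The next statement contains both the prime and the power-of-two theorems of [4]. It also shows that the inequality in Theorem 1 is always strict.

**Theorem 3.** *Let $m=p^w$ with $p$ prime and $w\geq 1$. Let $R$ be a commutative monoid, and let $v:[m]\to R$ be non-zero at exactly $n\ge1$ keys. Choose $a\in[m]$ coprime to $p$ and $t\in[m]$ uniformly and independently. Then the sum of $v(x)$ over the keys with $ax\bmod m\le t$ is non-zero with probability at least $(1+1/n)/8$.*

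*Proof.* There are $M=m(p-1)/p$ multipliers. Put $c=\frac{m}{2M}=\frac{p}{2(p-1)}$. If $k=q(p-1)+r$ with $0\le r<p-1$, then the first $k$ positive integers coprime to $p$ have sum
$$
\frac{q^2p(p-1)}2+rqp+\frac{r(r+1)}2
\ =\ ck^2+\frac{r(p-1-r)}{2(p-1)}\ \ge\ ck^2 .
$$
For $z\not\equiv0\pmod m$, each $az\bmod m$ is $\gcd(z,m)$ times a positive integer coprime to $p$. The proof of Lemma 2 therefore gives $\sum_{a\in A}(az\bmod m)\ge c|A|^2$ for every set $A$ of multipliers.

Again assume $S\ne\{0\}$, and define gaps and labels as before. Suppose that every multiplier has at least $g$ good gaps, and that at most $L$ labels ever occur on good gaps. The final count of Section 2 shows that the success probability is at least
$$
\frac{1}{mM}\cdot\frac{c\,(gM)^2}{L}=\frac{g^2}{2L}.
$$
The total $s_n=\sum_x v(x)$ does not depend on $a$.

- If $s_n=0$, then $n\ge2$ and the last gap is never good. We may take $g=n/2$ and $L=n(n-1)$, which gives $\frac{n}{8(n-1)}$.
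- If $s_n\ne0$, then the first and last gaps are always good. We may take $g=(n+1)/2$ and $L=n^2$, which gives $\frac{(n+1)^2}{8n^2}$.

Both bounds are at least $(1+1/n)/8$. ∎

### Pairwise independent hashing

The same grouping also recovers Thorup's result for general hash functions, with the same error term.

**Theorem 4 (Thorup [4]).** *Let $m\ge1$, and let $h:U\to[m]$ have uniform, pairwise independent values. Let $t\in[m]$ be uniform and independent of $h$. Let $R$ be a commutative monoid, and let $v:U\to R$ be non-zero at exactly $n\geq 1$ keys. Then $\sum_{x:h(x)\le t}v(x)\ne0$ with probability at least $(1-n^2/m^2)/8$.*

*Proof.* Order $S$ by hash value, breaking ties by an independent, uniformly random ordering of $S$. Define gaps as before, allowing empty ones, and call the $i$th gap good if $s_i\ne0$. Label the last gap $(x_n,*)$, where $*$ is a new symbol. There are $n^2$ possible labels. Let $q_\lambda$ be the probability that there is a good gap with label $\lambda$. Then $\sum_\lambda q_\lambda\ge n/2$.

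Fix $\lambda$, and let $\pi_j$ be the probability that there is a good gap with label $\lambda$ and length $j$. Uniformity and pairwise independence give $\pi_j\le1/m$, and the random tie-breaking gives $\pi_0\le1/(2m)$. We claim that
$$
m\sum_j j\pi_j\ \ge\ \frac{m^2q_\lambda^2}{2}-\frac18 .
$$
This is trivial if $mq_\lambda\le1/2$. Otherwise write $mq_\lambda=\frac12+k+\theta$ with $k\ge0$ an integer and $0\le\theta<1$. The left side is smallest when the mass is placed on the smallest $j$, so it is at least
$$
\frac{k(k+1)}2+\theta(k+1)\ \ge\ \frac{(k+\theta)(k+\theta+1)}2\ =\ \frac{m^2q_\lambda^2}{2}-\frac18 .
$$

The label $\lambda$ thus contributes $\sum_j j\pi_j/m\ge q_\lambda^2/2-1/(8m^2)$ to the success probability. By Cauchy–Schwarz, $\sum_\lambda q_\lambda^2\ge1/4$. Summing over the $n^2$ labels gives $1/8-n^2/(8m^2)$. ∎
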